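\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ct}{\mathcal T}
\newcommand{\ca}{\mathcal A}
\newcommand{\cf}{\mathcal F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mf}{\mathfrak}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ov}{\overline}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\LARGE K\"ahler Anomalies in Supergravity\\[.3cm] with Compact Target Spaces}

\vspace{1cm}
{\bf Abstract}
\end{center}
We study the cancellation of local anomalies in gauged $\mathcal N=1$, $D=4$ supergravity with a curved K\"ahler target. Once all local counter terms are allowed, consistency is equivalent to the vanishing of two equivariant cohomology classes. A compact target with gauged isometries must then be a Fano manifold. If it satisfies the Hodge condition, the number of vector multiplets exceeds the number of chiral multiplets by at least 23 and at most 69. The lower bound is attained only by $\CP^1$ with gauge group $U(1)^{24}$. We solve the conditions for all compact homogeneous targets, and for all compact targets of complex dimension at most three, with an arbitrary compact connected gauge group. Exactly fourteen manifolds survive, among them $E_6/SO(10)\times U(1)$ and $E_7/E_6\times U(1)$. No additional chiral matter or Green--Schwarz axion is needed.

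\section{Introduction}

Our subject is the quantum consistency of gauged $\mathcal N=1$ supergravity in four dimensions when the scalar manifold is curved and has non-trivial topology. The theories contain the gravity multiplet, $n$ chiral multiplets $(z^\alpha,\psi^\alpha)$ with K\"ahler target $\ct$, and $n_\lambda=\dim G$ vector multiplets $(A^a,\lambda^a)$. Every fermion is charged under the composite K\"ahler connection $B$.

Freedman and K\"ors \cite{FK} computed the resulting violation of gauge current conservation in terms of covariant anomalies. They left open when it can be cancelled, and singled out targets such as $\CP^n$, which have no gauge invariant K\"ahler potential. The sequel with Elvang \cite{EFK} obtained cancellation conditions for a flat target. Work on compact cosets has cancelled the anomalies by adding chiral matter \cite{GvH}, most recently in the bordism analysis of two rigid $E_7$ models by Sugeno and Wada \cite{SW}.

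Here $\ct$ is the full scalar manifold, and we ask when the gauginos, the gravitino and local counter terms suffice. The answer is governed by the integer
\begin{equation}\label{m}
m=n_\lambda-n-21 .
\end{equation}
After fixing the geometry in section 2, we give in section 3 a necessary and sufficient condition for any $\ct$ (Theorem \ref{T1}) and illustrate it on $\CP^1$. This step applies established methods \cite{MN,BNY,Wit,SW} to the supergravity spectrum.

The main results concern the solutions. Section 4 treats an arbitrary compact target with non-trivial gauging, and proves $2\le m\le48$, the upper bound under the Hodge condition (Theorem \ref{T2}). Section 5 lists all solutions with a compact homogeneous target (Theorem \ref{T3}). The appendix removes the assumption of homogeneity for $n\le3$.

As in \cite{FK}, we deal with the one-loop anomalies of the bosonic local symmetries. We do not construct supersymmetric completions of counter terms, and we examine global anomalies for one model only.

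\section{K\"ahler geometry and composite connections}

Throughout, $\ct$ is connected, $G$ is compact and connected, and the reduced Planck mass is one. The K\"ahler form is $\omega=iG_{\alpha\bar\beta}\,dz^\alpha dz^{\bar\beta}=i\partial\bar\partial K$. The group acts by holomorphic Killing vectors $X^a$ with Killing potentials $D^a$,
\begin{equation}\label{moment}
dD^a=\iota_{X^a}\omega .
\end{equation}
The $D^a$ form an equivariant map $D:\ct\to\mf g^*$ and include the Fayet--Iliopoulos constants. We say that $\ct$ is {\it Hodge} if $\omega/2\pi$ has integer periods. The quantization condition of Witten and Bagger \cite{WB} requires even periods, and so implies this.

The K\"ahler connection and its field strength are
\begin{equation}
B={\rm Im}(K_{,\alpha}dz^\alpha)+A^aD^a ,\qquad
dB=iG_{\alpha\bar\beta}Dz^\alpha Dz^{\bar\beta}+F^aD^a ,
\end{equation}
where $Dz=dz-A^aX^a$ and $F^a$ is the gauge field strength. Under $K\to K+f+\bar f$ a superpotential transforms as $W\to e^{-f}W$. Invariance of the mass term $e^{K/2}(D_\alpha D_\beta W)\psi^\alpha\psi^\beta$ then fixes $\psi\to e^{\frac i2{\rm Im}f}\psi$. Hence the covariant derivative of the left-handed $\psi^\alpha$ contains $-\frac i2B$, while those of the left-handed gauginos and gravitino contain $+\frac i2B$, as in \cite{WessBagger}.\footnote{The derivatives printed in \cite{FK,EFK} have the opposite sign of $B$ relative to the Christoffel connection. In the flat-target cancellation conditions this only reverses the Fayet--Iliopoulos constants. On a compact target the sign matters.}

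We use the normalized field strengths
\begin{equation}
h=\frac{dB}{4\pi},\qquad
\Sigma^\alpha{}_\beta=\frac{i}{2\pi}\big(\mathcal R^\alpha{}_\beta-F^aX^{a\alpha}{}_{;\beta}\big),
\end{equation}
where $\mathcal R$ is the curvature two-form of $\ct$ with $dz$ replaced by $Dz$, and the traces
\begin{equation}
P_j=\tr\Sigma^j,\qquad C=\tr_{\rm adj}\Big(\frac{iF}{2\pi}\Big)^2 .
\end{equation}
As a polynomial on $\mf g$, $C$ is the Killing form, taken non-negative.

The gauge invariant polynomials in $F^a$, $Dz$ and $D\bar z$ with smooth coefficients on $\ct$ make up the Cartan complex, with differential $d_\ct-F^a\iota_{X^a}$. Its cohomology $H^*_G(\ct)$ equals the real cohomology of $\ct_G=EG\times_G\ct$ \cite{AB}. The forms $h$, $P_j$ and $C$ are closed, and we use the same symbols for their classes.

\section{Anomalies and their cancellation}

\subsection{The strategy}

The anomaly is encoded in a closed six-form $I_6$. In a chart $I_6=dI_5$, and the variation $\delta I_5=dI_4$ gives the consistent anomaly. A counter term $\mathcal L_4$ whose variation is $I_4$, up to an exact form, yields an invariant five-form $\Omega_5=I_5-d\mathcal L_4$. Conversely, if $\Omega_5$ is invariant and $d\Omega_5=I_6$, the closed form $I_5-\Omega_5$ defines a Wess--Zumino counter term which restores current conservation \cite{BNY}.

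We therefore call a model {\it anomaly free} if
\begin{equation}\label{def}
I_6=d\Omega_5
\end{equation}
for a local five-form which is regular on all of $\ct$ and invariant under gauge, Lorentz, K\"ahler and target coordinate transformations. As usual in descent, the identity is read on auxiliary manifolds of dimension six. The definition allows the counter terms of \cite{EFK}, generalized Chern--Simons terms, and Green--Schwarz couplings of the scalars present in the model.

\subsection{The cancellation conditions}

Yukawa couplings and fermion mixing do not change the leading symbol of the gauge-fixed kinetic operator, and hence do not change its index. The standard index densities \cite{AGW,MN} give
\begin{equation}
I_6=\Big[\hat A\,\Big(\tr e^{\Sigma+h}+e^{-h}\tr_{\rm adj}e^{iF/2\pi}+(3+p_1)e^{-h}\Big)\Big]_6 ,
\qquad \hat A=1-\frac{p_1}{24}+\cdots ,
\end{equation}
with $p_1$ the Pontryagin form of space-time. The three terms come from the chiral fermions, the gauginos and the gravitino. The last reproduces the factors $3$ and $-21$ used in \cite{FK}. Expanding and inserting (\ref{m}), we find
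\begin{align}
I_6&=\tfrac16\ca_6+\big(\tfrac12h^2-\tfrac1{24}p_1\big)\ca_2 ,\label{I6}\\
\ca_2&=P_1-mh ,\\
\ca_6&=P_3+3h(P_2-C)+\mu h^3,\qquad \mu\equiv2m-24 .\label{A6}
\end{align}

\begin{theorem}\label{T1}
The model is anomaly free if and only if $\ca_2=0$ in $H^2_G(\ct)$ and $\ca_6=0$ in $H^6_G(\ct)$.
\end{theorem}

\begin{proof}
If $\ca_2=d\beta_1$ and $\ca_6=d\beta_5$ in the Cartan complex, take $\Omega_5=\frac16\beta_5+(\frac12h^2-\frac1{24}p_1)\beta_1$.

Conversely, (\ref{def}) implies $\int_ZI_6=0$ for every closed spin six-manifold $Z$ carrying gauge and scalar fields, that is, for every map $Z\to\ct_G$. Take $Z=K3\times Z_2$, with the fields pulled back from a surface $Z_2$. Since $\int_{K3}p_1=-48$, we get $\int_{Z_2}\ca_2=0$. Surfaces span $H_2(\ct_G)$, so the class of $\ca_2$ vanishes. Then $\int_Z\ca_6=0$ for all $Z$. Spin bordism surjects onto rational homology, so the class of $\ca_6$ vanishes too.
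\end{proof}

The conditions become algebraic at a point $p$ fixed by a maximal torus of $G$, whose Lie algebra we call $\mf t$. In suitable coordinates, orthonormal at $p$, the Killing vector and potential of $\xi\in\mf t$ are
\begin{equation}\label{local}
X^i=iw_i(\xi)z^i+\cdots,\qquad D(\xi)=D(\xi)|_p-\sum_iw_i(\xi)|z^i|^2+\cdots .
\end{equation}
Regard all forms at $p$ as polynomials in $F/2\pi\in\mf t$. Then $\Sigma$ has eigenvalues $w_i$, $h=\frac12D(p)$, and $C=\sum\alpha^2$ summed over the roots of $G$. Theorem \ref{T1} implies the polynomial identities
\begin{equation}\label{fix}
\sum_iw_i=mh,\qquad \sum_iw_i(w_i+h)(w_i+2h)=24h^3+3hC .
\end{equation}

If $\ct$ is contractible and $G$ fixes $p$, restriction to $p$ is injective on $H_G^*(\ct)$, so (\ref{fix}) is also sufficient. With $2h$ identified as the Fayet--Iliopoulos constant, these are the conditions (3.30)--(3.32) of \cite{EFK}, which thus remain valid for any curvature. In the shift symmetric model of \cite{FK}, with a periodic axion, $G$ acts freely and $\ct/G$ is contractible. Both classes then vanish automatically.

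\subsection{Two consistent models on $\CP^1$}\label{cp1}

Let $K=\ell\ln(1+z\bar z)$, with Killing potentials $\ell$ times the $SU(2)$ covariant ones of \cite{FK}. Generators which act trivially are given $D=0$. In a unitary frame the tangent connection is $-2iB/\ell$, so $\Sigma=4h/\ell$ as forms. Thus $\ca_2=0$ requires $\ell=4/m$, and
\begin{equation}
\ca_6=\big[m(m+1)(m+2)-24\big]h^3-3hC .
\end{equation}

First take $G=U(1)^{24}$, with one factor rotating the sphere, and $\ell=2$. Then $m=2$ and $C=0$, so $I_6$ vanishes identically. The fermions couple to the single connection $B/2$, with charge $3$ for $\psi$ and $-1$ for the gauginos and gravitino. The cancellation reads
\begin{equation}
3^3-24-3=0,\qquad 3-24+21=0 .
\end{equation}
If $z$ has charge two, the action lifts to $\mathcal O(1)$ and $B/2$ is an ordinary $U(1)$ connection. Since $\Omega_5^{\rm Spin}(BU(1))=0$ \cite{GM}, this model has no global anomaly on spin manifolds either.

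Next take $G=SU(2)\times U(1)^{23}$ and $\ell=1$, so that $m=4$. This is the K\"ahler potential of the example in \cite{FK}. Now $C=F^aF^a/2\pi^2$ and $I_6=16h(h^2-C/32)$. The one-forms dual to the Killing vectors have exterior derivative $4D^a\omega$, and $X^a\cdot X^b=\frac12\delta^{ab}-2D^aD^b$. Therefore
\begin{equation}
\beta=F^aG_{z\bar z}\big(X^{az}D\bar z+X^{a\bar z}Dz\big)
\quad\mbox{satisfies}\quad d\beta=2(dB)^2-\tfrac12F^aF^a ,
\end{equation}
and (\ref{def}) holds with $\Omega_5=dB\wedge\beta/8\pi^3$.

\section{The general compact target}\label{general}

From now on $\ct$ is compact and $G$ acts non-trivially. We write $\mf g=\mf g_0\oplus\mf a$, where $\mf a$ is the ideal acting trivially on $\ct$.

\begin{theorem}\label{T2}
In an anomaly free model the following hold.
\begin{enumerate}
\item $\ct$ is Fano, with $c_1(\ct)=m[\omega]/4\pi$, and the Fayet--Iliopoulos constants are uniquely determined.
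\item The ideal $\mf a$ is abelian, and the centre of $\mf g_0$ has dimension at most one. If that centre is non-zero, then $m\le11$.
\item $n_\lambda\ge n+23$, with equality only for $\ct=\CP^1$ and $G=U(1)^{24}$.
\item If $\ct$ is Hodge, then $n_\lambda\le n+69$.
\end{enumerate}
\end{theorem}

The rest of this section is the proof. We use the fact that, for $\xi\in\mf t$, the function $D(\xi)$ attains its extrema at fixed points of the maximal torus \cite{AGS}.

\subsection{Extrema of the Killing potentials}

Let $\xi$ act non-trivially. By (\ref{local}), all $w_i(\xi)\ge0$ at a maximum of $D(\xi)$ and all $w_i(\xi)\le0$ at a minimum. They cannot all vanish, because a Killing vector is determined by its value and first derivative at a point. The first equation in (\ref{fix}) gives $m(D_{\max}-D_{\min})>0$. So $m>0$, and the relation $h=P_1/m$ in $H^2_G(\ct)$ proves part 1. In particular $D$ vanishes on $\mf a$.

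Now work at the maximum. Scale $\xi$ so that $h(\xi)=1$, and put $u_i=w_i(\xi)\ge0$. Evaluate (\ref{fix}) on $\xi+\eta$ with $h(\eta)=0$. The terms of order zero and two in $\eta$ are
\begin{gather}
\sum_iu_i=m,\qquad \sum_iu_i(u_i+1)(u_i+2)=24+3C(\xi),\label{zero}\\
\sum_i(1+u_i)\,w_i(\eta)^2=C(\eta).\label{two}
\end{gather}
By (\ref{two}), an element of $\ker h$ is central exactly when it acts trivially. Thus $\mf a$ lies in the centre of $\mf g$, with codimension at most one. If the codimension is one, we can choose $\xi$ central, and (\ref{zero}) gives $24>2m$. This proves part 2.

\subsection{The lower bound}

Since $u_i\le m$, (\ref{zero}) implies $m(m+1)(m+2)\ge24+3C(\xi)$. Hence $m\ge2$.

Suppose $m=2$, and take $\xi$ along a generic circle in the torus. Then $C(\xi)=0$, so $G$ is abelian. Also exactly one $u_i$ is non-zero, so the maximum locus $Y$ is a divisor fixed by $G$. Restrict the classes to $Y$ and evaluate at $\xi$. The normal Chern root becomes $2+e$ and $h$ becomes $1+f$, with $e,f\in H^2(Y)$. The components of $\ca_2$ and $\ca_6$ in $H^2(Y)$ give
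\begin{equation}
c_1(Y)+e-2f=0,\qquad 24(e-2f)=0 ,
\end{equation}
so $c_1(Y)=0$.

The complexified circle action gives a dominant rational map from $\ct$ to $Y$ \cite{BB}. Fano manifolds are rationally connected \cite{KMM}, and therefore so is $Y$. If $Y$ had positive dimension it would contain a free rational curve, on which $c_1(Y)$ is positive. Hence $Y$ is a point, $\ct=\CP^1$ and $n_\lambda=24$. This proves part 3.

\subsection{The upper bound}\label{upper}

By part 2 we may assume that $\mf g_0$ is semisimple, of rank $r$. Its Cartan subalgebra carries the Euclidean metric $C$. Choose the fixed point $p$ at which $|h|$ is largest, and take $\xi$ along the vector dual to $h$, with $h(\xi)=1$. By the Cauchy--Schwarz inequality $p$ maximizes $D(\xi)$, so (\ref{zero}) and (\ref{two}) apply. Put
\begin{equation}
c=C(\xi)=|h|^{-2},\qquad s_j=\sum_iu_i^j,\qquad t_j=\sum_{\alpha(\xi)>0}\alpha(\xi)^j .
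\end{equation}
We need two facts about the weights at $p$.

The first is that each root with $\alpha(\xi)>0$ occurs among the $w_i$. Indeed, the stabilizer of $p$ fixes $D(p)$, which no non-zero element of the real root plane of $\pm\alpha$ does. That plane therefore injects into the tangent space, and $u_i\ge0$ selects the sign. Consequently
\begin{equation}\label{roots}
s_j\ge t_j,\qquad c=2t_2 .
\end{equation}

The second fact uses the Hodge condition:
\begin{equation}\label{short}
|w_i|^2\le4u_i/c .
\end{equation}
To prove it, let $w=w_i\ne0$. Let $Y$ be the component through $p$ of the locus fixed by the kernel of the character $e^{iw}$. The torus acts on the compact K\"ahler manifold $Y$ non-trivially, through the circle parametrized by $e^{iw}$. Thus $Y$ contains a fixed point $p'$ with $D(p)-D(p')=Nw$ and $N\neq0$. Rotating a path from $p$ to $p'$ by this circle sweeps out a sphere on which $\int\omega=\pm2\pi N$, by (\ref{moment}). So $N$ is an integer. Our choice of $p$ gives $|2h-Nw|\le|2h|$, that is, $N^2|w|^2\le4N(w,h)$. Since $(w,h)=u_i/c\ge0$, (\ref{short}) follows.

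Now take the trace of (\ref{two}) over the $(r-1)$-dimensional space $\ker h$:
\begin{equation}
(r-1)c=\sum_i(1+u_i)\big(c|w_i|^2-u_i^2\big)\le4m+3s_2-s_3 .
\end{equation}
Equation (\ref{zero}) reads $2m=24+3c-3s_2-s_3$. Eliminating $m$ gives
\begin{equation}
0\le48-(r-7)c-3s_2-3s_3 .
\end{equation}
Add one third of the right side to the expression for $2m$, and use (\ref{roots}). The result is
\begin{equation}\label{bound}
m\le20+\sum_{\alpha(\xi)>0}\alpha(\xi)^2\Big(\frac{10-r}3-\alpha(\xi)\Big).
\end{equation}
For $r\ge10$ this gives $m\le20$. For $r\le9$ each term is at most $4(10-r)^3/729$. A semisimple algebra of rank $r=1,\dots,9$ has at most
\[
1,\ 6,\ 9,\ 24,\ 25,\ 36,\ 63,\ 120,\ 121
\]
positive roots, respectively. The product of this number with $(10-r)^3$ is largest for $r=4$, where it is $5184$. Hence $m\le20+4\cdot5184/729<49$, which proves part 4.\qed

\section{Homogeneous targets}

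Suppose now that $\ct$ is homogeneous as a complex manifold. Its metric need only be $G$ invariant. Being Fano, $\ct$ is a flag manifold $S/L$ \cite{Borel}, described by the Dynkin diagram of $S$ with $b_2(\ct)$ marked nodes. We take for $\mf s$ the Lie algebra of a maximal compact group of automorphisms. After a conjugation $\mf g_0\subset\mf s$.

We write $Q^n$ for the quadric and $OG(2,8)$ for the manifold of null two-planes in $\mathbb C^8$. If $b_2=1$, the positive generator of $H^2(\ct,\mathbb Z)$ is called $y$. For a product, $y$ is the sum of the generators of the factors.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccccc|l}
$\ct$ & $n$ & $n_\lambda$ & $m$ & $\ell$ & $\nu$ & a possible $\mf g_0$\\ \hline
$\CP^1$ & 1 & 24 & 2 & 2 & 0 & $\mf u(1)$\\ \hline
$\CP^1$ & 1 & 26 & 4 & 1 & 2 & $\mf{su}(2)$\\
$\CP^2$ & 2 & 26 & 3 & 2 & 1/2 & $\mf{so}(3)$\\
$\CP^3$ & 3 & 28 & 4 & 2 & 1 & $\mf{so}(4)$\\
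$Q^4$ & 4 & 33 & 8 & 1 & 3 & $\mf{so}(5)$\\
$Q^4$ & 4 & 37 & 12 & 2/3 & 4 & $\mf{so}(6)$\\
$Q^6$ & 6 & 33 & 6 & 2 & 2 & $\mf{so}(4)\oplus\mf{so}(4)$\\
$Q^{14}$ & 14 & 42 & 7 & 4 & 3/2 & $\mf{so}(5)$ on $2\cdot{\bf5}+6\cdot{\bf1}$\\
$Q^{24}$ & 24 & 53 & 8 & 6 & 4/3 & $\mf g_2$ on $3\cdot{\bf7}+5\cdot{\bf1}$\\
$OG(2,8)$ & 9 & 40 & 10 & 1 & 4 & $\mf g_2$\\
$OG(2,8)$ & 9 & 50 & 20 & 1/2 & 6 & $\mf{so}(8)$\\
$E_6/SO(10)\times U(1)$ & 16 & 45 & 8 & 3 & 3 & $\mf{su}(3)\oplus\mf{su}(3)\oplus\mf{su}(3)$\\
$E_7/E_6\times U(1)$ & 27 & 57 & 9 & 4 & 4 & $\mf g_2\oplus\mf{sp}(3)$\\ \hline
$\CP^1\times\CP^1$ & 2 & 27 & 4 & 1 & & $\mf{su}(2)$\\
$\CP^2\times\CP^2$ & 4 & 31 & 6 & 1 & & $\mf{su}(3)$\\
$Q^4\times Q^4$ & 8 & 37 & 8 & 1 & & $\mf{so}(6)$\\
$OG(2,8)\times OG(2,8)$ & 18 & 49 & 10 & 1 & & $\mf{so}(8)$
\end{tabular}
\caption{The anomaly free gauged models with compact homogeneous target.}\label{list}
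\end{table}

\begin{theorem}\label{T3}
A model with compact homogeneous target and non-trivial gauging is anomaly free if and only if the following conditions hold for some row of table \ref{list}.
\begin{enumerate}
\item $\ct$ and $n_\lambda$ are as listed, and $[\omega]=2\pi\ell\,y$.
\item The ideal $\mf a$ is abelian and has vanishing Fayet--Iliopoulos constants.
\item In the first row, $\mf g_0=\mf u(1)$ and $D$ takes opposite values at the two fixed points.

In the middle block, $\mf g_0$ is semisimple, and for each simple ideal the dual Coxeter number divided by the Dynkin index in $\mf s$ equals $\nu$.

In the last block, $\mf g_0$ is the listed algebra acting diagonally. On $\CP^2\times\CP^2$ it acts through $\bf3$ on one factor and $\bar{\bf3}$ on the other.
\end{enumerate}
\end{theorem}

We first find the targets which are consistent when the gauge fields are switched off, and then restore the gauging.

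\subsection{Reduction to polynomial identities}

By Borel's theorem \cite{Borel}, $H_S^*(\ct)$ consists of the polynomials on the Cartan subalgebra of $\mf s$ which are invariant under the Weyl group $W_L$. The ring $H^*(\ct)$ is its quotient by the $W_S$ invariants of positive degree. Here $P_j=\sum\alpha^j$, summed over the tangent roots. We solve $\ca_2=0$ by setting $h=P_1/m$, and define
\begin{equation}
U=P_3+3hP_2+\mu h^3,\qquad V=P_2+\mu h^2,\qquad \ca_6=U-3hC .
\end{equation}
For a positive integer $m$, call $(\ct,m)$ {\it admissible} if $U=0$ in $H^6(\ct)$. This is necessary for anomaly cancellation. Call it {\it special} if also $V=0$ in $H^4(\ct)$. Both properties depend only on $m$ and the complex manifold.

For simple $\mf s$ with dual Coxeter number $g$, write the Killing form as $C_S=2gq$. The quadratic trace in the defining representation is then $q$ for $SU(N)$ and $2q$ for $SO(N)$. If $b_2=1$, the two conditions say
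\begin{equation}\label{nusigma}
U=6\nu hq+\tau,\qquad V=2\sigma q ,
\end{equation}
with constants $\nu,\sigma$ and a cubic invariant $\tau$ of $\mf s$.

\begin{lemma}\label{L1}
The admissible pairs with $b_2=1$ are $\CP^1$ and $\CP^2$ with any $m$, and the entries with $n\ge3$ in the middle block of table \ref{list}, with the listed $\nu$. The special pairs are $\CP^1$ with any $m$, and
\begin{equation}\label{special}
\begin{array}{c|ccc}
(\ct,m)&(\CP^2,6)&(Q^4,8)&(OG(2,8),10)\\ \hline
(\nu,\sigma,g)&(\frac52,\frac12,3)&(3,1,4)&(4,2,6)
\end{array}
\end{equation}
\end{lemma}

The next two subsections prove this lemma. The second and third Chern characters of these manifolds were studied in \cite{Fano} for a different purpose.

\subsection{Classical groups}

Write $h=ky$, so that $c_1=mk\,y$ and $\ell=2k$.

\paragraph{Projective spaces.}
Let $a_j$ be the weights of $\mathbb C^{n+1}$ and $\tau_0=\sum a_j^3$. The Euler sequence gives $P_i=\sum_j(y+a_j)^i$. Thus $mk=n+1$ and
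\begin{align}
U&=\big[(n+1)(1+k)(1+2k)-24k^3\big]y^3+3(1+k)yq+\tau_0,\\
V&=(n+1+\mu k^2)y^2+q .
\end{align}
For $n\ge3$ the bracket must vanish. With $k=a/b$ in lowest terms this reads $m(a+b)(2a+b)=24a^2$, so $(a+b)(2a+b)$ divides $24$. Only $k=1$ and $k=\frac12$ qualify, and the latter gives $n=0$. We are left with $n=3$, $m=4$, $\nu=1$, which is not special.

For $n=1$ the relation $y^2=q/2$ gives
\begin{equation}\label{nu1}
\nu=1+\frac{m^3+\mu}{3m^2},\qquad \sigma=1+\frac{\mu}{m^2}.
\end{equation}
For $n=2$ the relation $y^3=\frac12yq-\frac13\tau_0$ gives
\begin{equation}\label{nu2}
\nu=\frac{m^3+5m^2+6m-72}{4m^2}.
\end{equation}
This case is special when $m^2+3\mu=0$, that is for $m=6$. Then $\sigma=\frac12$ and $\tau=-\tau_0$.

\paragraph{Quadrics.}
For $Q^n$ with $n\ge3$, subtracting the normal bundle $\mathcal O(2)$ gives $P_1=ny$, $P_2=(n-2)y^2+2q$ and $P_3=(n-6)y^3+6yq$. Hence
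\begin{align}
U&=(1+2k)\big[n(1+k)-6(1-k+2k^2)\big]y^3+6(1+k)yq,\\
V&=(n-2+\mu k^2)y^2+2q .
\end{align}
In terms of $b=12(1+k)$, the bracket vanishes when $n+30=b+288/b$. A rational solution $b>12$ is an integer dividing 288. The ten possibilities give
\[
(n,k)=(4,\tfrac13),\,(4,\tfrac12),\,(6,1),\,(11,\tfrac53),\,(14,2),\,(24,3),\,(46,5),\,(69,7),\,(116,11),\,(259,23).
\]
The number $m=n/k$ is an integer in just the five cases of table \ref{list}, where $\nu=1+1/k$ and $\tau=0$. Only $(Q^4,8)$ is special.

\paragraph{Grassmannians.}
Consider $p$-planes in $\mathbb C^{p+p'}$ with $2\le p\le p'$ and $p'\ge3$; the case $p=p'=2$ is $Q^4$. Let $x_j$ be the $j$-th power sum of the Chern roots of the dual tautological bundle $E$, so that $x_1=y$. In $H^*(\ct)$,
\begin{equation}
P_2=(p'-p)x_2+2y^2,\qquad P_3=(p+p')x_3 .
\end{equation}
For $p\ge3$ the classes $y^3$, $yx_2$, $x_3$ are independent, so $U\ne0$. For $p=2$ their only relation is $x_3=\frac12(3yx_2-y^3)$. The coefficient of $yx_2$ in $U$ is then $\frac32(p'+2)+3k(p'-2)>0$. There are no solutions.

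\paragraph{Isotropic Grassmannians.}
Consider isotropic $p$-planes in $\mathbb C^{2p+r}$ with $p\ge2$. Put $\epsilon=1$ for a symplectic form and $\epsilon=-1$ for a symmetric one. We omit the orthogonal case $r=2$, which has $b_2=2$. We also omit the projective spaces and quadrics, which arise for $p=2$, $r\le1$, and in the orthogonal case for $p\ge3$, $p+r\le4$. In the remaining cases $\mf s$ is simple and has no cubic invariant.

Topologically the tangent bundle is the sum of $E\otimes E'$ and either $S^2E$ or $\Lambda^2E$, where $E'$ is self-dual of rank $r$. Let $A$ be the quadratic trace on $\mathbb C^{2p+r}$, so that the quadratic trace on $E'$ is $A-2x_2$. Then
\begin{align}
P_1&=(r+p+\epsilon)y,\qquad P_2=(r-p+2\epsilon)x_2+y^2+pA,\nonumber\\
P_3&=(r+p+4\epsilon)x_3-3yx_2+3yA .
\end{align}
Admissibility means $U\propto yA$. For $p\ge3$ the coefficient of $x_3$ is non-zero, so this fails. For $p=2$ we eliminate $x_3$ as before. The coefficient of $yx_2$ is $\frac32(r+4\epsilon)+3k(r-2+2\epsilon)$. It is positive for $\epsilon=1$, and equals $\frac32(r-4)(1+2k)$ for $\epsilon=-1$. Thus $\ct=OG(2,8)$, for which $mk=5$ and
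\begin{equation}
U=-(2k-1)(4k-1)(3k+1)y^3+6(1+2k)yq,\qquad V=(1+\mu k^2)y^2+4q .
\end{equation}
The solutions are $(m,\nu)=(10,4)$ and $(20,6)$. Only the first is special.

\subsection{Exceptional groups}

The marked node defines a grading $\mf s_{\mathbb C}=\oplus_j\mf s_j$, and the tangent space is $\mf s_1\oplus\mf s_2\oplus\cdots$. Table \ref{exc} lists these standard branchings (see \cite{Sl}), with nodes numbered as in Bourbaki. It omits the first node of $G_2$, which gives $Q^5$, and two nodes of $E_6$ related to listed ones by the diagram symmetry.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
$S$, node & $[\mf l,\mf l]$ & $\mf s_1;\ \mf s_2;\ \dots$ & cubic index\\ \hline
$F_4,2$ & $A_2A_1$ & $(6,2);(\bar6,1);(1,2)$ & 7\\
$E_6,3$ & $A_4A_1$ & $(10,2);(\bar5,1)$ & 1\\
$E_6,4$ & $A_2A_2A_1$ & $(3,3,2);(\bar3,\bar3,1);(1,1,2)$ & 3\\
$E_7,2$ & $A_6$ & $35;\bar7$ & 1\\
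$E_7,3$ & $A_5A_1$ & $(15,2);(\ov{15},1);(1,2)$ & 2\\
$E_7,4$ & $A_2A_3A_1$ & $(3,4,2);(\bar3,6,1);(1,\bar4,2);(3,1,1)$ & 3\\
$E_7,5$ & $A_2A_4$ & $(3,10);(\bar3,\bar5);(1,5)$ & 5\\
$E_8,2$ & $A_7$ & $56;\ov{28};8$ & 2\\
$E_8,3$ & $A_6A_1$ & $(21,2);(\ov{35},1);(\bar7,2);(7,1)$ & 3\\
$E_8,4$ & $A_2A_4A_1$ & $(3,5,2);(\bar3,10,1);(1,\ov{10},2);$ & 3\\
 & & $(3,\bar5,1);(\bar3,1,2);(1,5,1)$ & \\
$E_8,5$ & $A_3A_4$ & $(4,10);(6,\bar5);(\bar4,5);(1,\ov{10});(4,1)$ & 6\\
$E_8,6$ & $A_2D_5$ & $(3,16);(\bar3,10);(1,\ov{16});(3,1)$ & 7\\ \hline
 & & & $2\nu$\\ \hline
$F_4,3$ & $A_2A_1$ & $(3,2);(\bar3,3);(1,2);(3,1)$ & $6+12u,\ 8+15u$\\
$E_7,6$ & $D_5A_1$ & $(16,2);(10,1)$ & $10+12u,\ 16+16u$\\
$E_8,7$ & $E_6A_1$ & $(27,2);(\ov{27},1);(1,2)$ & $18+24u,\ 28+30u$\\ \hline
$G_2,2$ & $A_1$ & $4;1$ & $\frac{10}3(1+u)$\\
$F_4,1$ & $C_3$ & $14';1$ & $5(1+u)$\\
$E_6,2$ & $A_5$ & $20;1$ & $6(1+u)$\\
$E_7,1$ & $D_6$ & $32;1$ & $8(1+u)$\\
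$E_8,8$ & $E_7$ & $56;1$ & $12(1+u)$\\ \hline
$F_4,4$ & $B_3$ & $8;7$ & $4+6u$\\
$E_8,1$ & $D_7$ & $64;14$ & $18+20u$\\
$E_6,1$ & $D_5$ & $16$ & $4+4u$\\
$E_7,7$ & $E_6$ & $27$ & $6+6u$
\end{tabular}
\caption{Exceptional flag manifolds with $b_2=1$. The cubic index is that of the tangent space under the first simple factor, in units of the fundamental representation.}\label{exc}
\end{table}

Put $N_i=\sum_{j>0}j^i\dim\mf s_j$ and $u=m/N_1$, a positive rational number. Let $\xi$ act on $\mf s_j$ with weight $ju$. Then $h(\xi)=1$ and $q(\xi)=N_2u^2/g$. For $\eta$ in a simple factor of $\mf l$, write the quadratic trace on $\mf s_j$ as $I_j\,q(\eta)$.

Evaluate $U=6\nu hq$ on $\xi+\eta$, with $\eta$ in the Cartan subalgebra of $[\mf l,\mf l]$. The terms linear in $\eta$ vanish identically. The identity holds exactly when the cubic trace of $\eta$ on the tangent space vanishes and
\begin{gather}
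2\nu=\sum_{j>0}(1+ju)I_j\quad\mbox{for every simple factor of }\mf l,\label{e2}\\
N_3u^3+3N_2u^2+2N_1u-24=6\nu N_2u^2/g .\label{e0}
\end{gather}

The first block of table \ref{exc} fails the cubic condition. In the second block the two values of $\nu$ disagree for all $u>0$.

In the third block $(N_1,N_2,N_3)=(2g-2,2g,2g+4)$ and $2\nu=(2+g/3)(1+u)$. Equation (\ref{e0}) becomes
\begin{equation}
2u^3-(g-3)u^2-(g-1)u+6=0 .
\end{equation}
A positive rational root must be one of $\frac12,1,\frac32,2,3,6$. These require $g=10,6,\frac{28}5,6,\frac{15}2,\frac{92}7$, whereas here $g=4,9,12,18$ or $30$. (The two roots with $g=6$ reproduce the solutions for $OG(2,8)$.)

For the last four rows, (\ref{e0}) reads respectively
\begin{align}
(u+1)(2u^2-17u+6)&=0, & (u+1)(8u^2-26u+3)&=0,\nonumber\\
(2u-1)(2u+3)&=0, & (3u-1)(3u+4)&=0 .
\end{align}
The first two have no positive rational root. The others give $(m,\nu)=(8,3)$ for $E_6$ and $(9,4)$ for $E_7$. Their first Chern classes are $12y$ and $18y$, so $\ell=3$ and $4$. Neither is special, because $V(\xi)=N_2u^2+\mu$ is negative while $V(\eta)$ is positive. This completes the proof of Lemma \ref{L1}.\qed

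\subsection{Higher Betti numbers}

\begin{lemma}\label{L2}
An admissible flag manifold with $b_2\ge2$ is either a product of two special manifolds with $b_2=1$, or a power of $\CP^1$ with $m=12$.
\end{lemma}

\begin{proof}
The argument applies to any presentation $S/L$. Unmarking some but not all of the marked nodes gives a group $L'\supset L$, and a fibration of $\ct$ with fibre $\cf=L'/L$. Split $P_j=P_j'+P_j''$ into the contributions of fibre and base. Then
\begin{equation}\label{split}
U=U'+U''+3h'V''+3h''V' .
\end{equation}
The doubly primed quantities are $W_{L'}$ invariant, and $h''$ is a non-zero linear form on the centre $\mf z$ of $\mf l'$.

Divide $H^*_S(\ct)$ by the ideal generated by homogeneous $W_{L'}$ invariants of degree at least two. The quotient is $H^*(\cf)\otimes(\mathbb R\oplus\mf z^*)$. If $\ct$ is admissible, $U$ maps to zero, and (\ref{split}) gives $U'+3h''V'=0$ there. Hence {\it every such fibre is special}, with the same $m$.

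This settles products with $b_2=2$. Suppose next that $b_2=2$ and $S$ is simple. Each of the two fibres is $\CP^1$ or appears in (\ref{special}). Each of these manifolds is a flag manifold of only one simple Lie algebra \cite{Dem}, so $U'=6\nu'h'q'+\tau'$ with the values already found.

The ring $H_S^*(\ct)$ is a free module over the $W_{L'}$ invariants, with $1$ and $h'$ part of a basis. Admissibility says that $U$ is a linear form times $C_S$, plus an invariant. Compare the coefficients of $h'$ in (\ref{split}), using $P_2''=\frac12(C_S-C_{L'})$. For some constant $\gamma$ we get
\begin{equation}\label{gamma}
2\nu'q'-\tfrac12C_{L'}+\mu h''^2=\gamma\,C_S .
\end{equation}
Restrict this first to the simple factor of $\mf l'$ which acts on $\cf$, and then to $\mf z$. It follows that $2\nu'-g'$ and $\mu$ have the same sign. In all three cases of (\ref{special}), however, $2\nu'-g'=2$ and $\mu<0$. So both fibres are $\CP^1$, and $S$ has rank two.

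For either simple root $\alpha$ we now have $q'=\alpha^2/2$ and $mh''=P_1-\alpha$, which is orthogonal to $\alpha$. With (\ref{nu1}), the two restrictions of (\ref{gamma}) give
\begin{equation}
(m^3+4\mu)|\alpha|^2=3\mu|P_1|^2 .
\end{equation}
Two different root lengths would force $m^3+4\mu=\mu=0$, which is impossible. For $SU(3)$ we have $|P_1|^2=4|\alpha|^2$, so $m^3=16m-192$, which has no positive root. Thus simple groups with $b_2=2$ are excluded.

Finally let $b_2\ge3$. Every fibre with $b_2=2$ is special, hence a product by what we have just shown. Its class $V$ contains the K\"unneth component $2\mu h_1h_2$, so $m=12$, and both factors are $\CP^1$ by Lemma \ref{L1}. No simple factor of $S$ can carry two marked nodes, since a closest pair would give a fibre which is not a product. Therefore $\ct$ is a power of $\CP^1$.
\end{proof}

\subsection{Restoring the gauge fields}

The ring $H_G^*(\ct)$ is a free module over the invariant polynomials on $\mf g$, with a basis lifted from $H^*(\ct)$. We can therefore solve $U=3hC$ by comparing coefficients. Conditions 1 and 2 of Theorem \ref{T3}, and the normalization of $D$ in the first row, come from $h=P_1/m$ and Theorem \ref{T2}.

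For $b_2=1$, (\ref{nusigma}) gives the necessary and sufficient conditions
\begin{equation}\label{gauge}
C=2\nu\,q|_{\mf g},\qquad \tau|_{\mf g}=0 .
\end{equation}
Either $\nu=0$ and $\mf g$ is abelian, or $\mf g_0$ is semisimple and each simple ideal has the ratio $\nu$ stated in the theorem.

For $\CP^1$ the available ratios are $0$ and $2$. The increasing function $\nu(m)$ in (\ref{nu1}) takes these values at $m=2$ and $4$. For $\CP^2$ they are $0,\frac12,2,3$. The function (\ref{nu2}) is also increasing, and
\[
\nu(2)<0,\qquad \nu(3)=\tfrac12,\qquad \nu(4)<2<\nu(5),\qquad \nu(7)<3<\nu(8).
\]
So $m=3$. The invariant $\tau$ is non-zero only for $\CP^2$ and $\CP^3$. There the ratios $\frac12$ and $1$ allow only $\mf{su}(2)$ ideals, on which $\tau$ vanishes. This gives the first two blocks of table \ref{list}.

For a product of two special manifolds, (\ref{split}) gives the conditions
\begin{equation}\label{prod}
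\tfrac12C=\nu_1q_1+\sigma_2q_2=\nu_2q_2+\sigma_1q_1,\qquad \tau_1+\tau_2=0\qquad\mbox{on }\mf g .
\end{equation}
Thus $(\nu_1-\sigma_1)q_1=(\nu_2-\sigma_2)q_2$. The difference $\nu-\sigma$ is positive: it equals $2$ in (\ref{special}) and $(m^3-4m+48)/3m^2$ for $\CP^1$. So $\mf g_0$ embeds in the algebra of each factor. The Killing form of a compact subalgebra is at most the restricted Killing form, whence
\begin{equation}\label{killing}
\tfrac12C\le g_1q_1 .
\end{equation}
Equality holds only if $\mf g_0$ is an ideal, and hence the whole simple algebra.

If the factors differ, we may take the first to be $\CP^1$, with $m\ge6$. Then $\nu_1>2=g_1$ and $\sigma_2>0$, which contradicts (\ref{killing}). If they agree, then $q_1=q_2$ and $\frac12C=(\nu+\sigma)q_1$. For $\CP^1\times\CP^1$ we need
\begin{equation}
\nu+\sigma=2+\frac{m^3+8m-96}{3m^2}\in\{0,2\}.
\end{equation}
The value $0$ would need $m(m+2)(m+4)=96$, which has no integer solution. The value $2$ gives $m=4$ and $\mf g_0=\mf{su}(2)$.

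In each case of (\ref{special}) we have $\nu+\sigma=g$. So $\mf g_0$ is the full algebra of one factor, and its two actions differ by an automorphism. For $\CP^1$, $Q^4$ and $OG(2,8)$ every automorphism is induced by a biholomorphic map, and $\tau=0$. For $\CP^2$, the condition $\tau_1+\tau_2=0$ selects the outer automorphism. This is the last block of the table.

There remains $(\CP^1)^s$ with $s\ge3$ and $m=12$. Here $P_2=2\sum q_a$ and $P_3=24\sum h_aq_a$. Comparing coefficients gives $C=8q_a+2\sum_bq_b$ for every $a$. All $q_a$ then agree on $\mf g$, and (\ref{killing}) is violated. Theorem \ref{T3} is proved.\qed

\section{Discussion and Conclusions}

The scalar dependent anomalies found in \cite{FK} obstruct consistency only through the two classes of Theorem \ref{T1}. Three situations can be distinguished.
\begin{enumerate}
\item On a contractible target with a fixed point, curvature adds nothing to the conditions of \cite{EFK}.
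\item On a compact target with gauged isometries, the spectrum determines the K\"ahler class in Planck units, and the Fayet--Iliopoulos constants are fixed as well. With the Hodge condition, $23\le n_\lambda-n\le69$ for every dimension and every gauge group.
\item Among compact homogeneous targets, exactly fourteen admit a consistent gauging. In particular $\CP^n$ does so only for $n\le3$. The only Hodge target whose full algebra $\mf s$ can be gauged is $\CP^1$.
\end{enumerate}

Seven rows of table \ref{list} have even $\ell$ and satisfy the quantization condition of \cite{WB}. For odd $\ell$ the fermions require a structure of spin$^c$ type. The two rows with fractional $\ell$ are not Hodge, and would need a restricted sum over topological sectors as in \cite{Sei}.

Other cancellation mechanisms use further fields. Linear models with gauged $R$-symmetry were studied in \cite{R}, and Green--Schwarz and generalized Chern--Simons terms in \cite{EFK,DR,BG}. The flat-target analysis suggested that a Green--Schwarz mechanism is needed whenever $K$ is not gauge invariant \cite{FK}. Table \ref{list} shows that on a compact target the $\sigma$-model fields can do without an added axion. The matter multiplets of \cite{GvH} make the total scalar manifold non-compact. Such models fall under Theorem \ref{T1}, but not under Theorems \ref{T2} and \ref{T3}.

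We do not claim that 69 is optimal; the largest value of $n_\lambda-n$ among our Hodge solutions is 31. Inhomogeneous targets with $n\ge4$ remain unclassified. Supersymmetric counter terms and global anomalies also remain to be studied, except that the $U(1)^{24}$ model of section \ref{cp1} has $I_6=0$ identically and no global anomaly on spin manifolds.

\appendix
\section{Compact targets of dimension at most three}

We show that an anomaly free compact target with non-trivial gauging and $n\le3$ is homogeneous. By Theorem \ref{T3} it is then $\CP^1$, $\CP^2$, $\CP^3$ or $\CP^1\times\CP^1$.

For $n=1$ the Fano property suffices. For $n\ge2$, Theorem \ref{T2} gives $m\ge3$. If $\mf g_0$ has a centre, convexity applied to (\ref{zero}) gives
\begin{equation}
m\Big(\frac mn+1\Big)\Big(\frac mn+2\Big)\le24 .
\end{equation}
Hence $\mf g_0$ is semisimple if $n=2$, and also if $n=3$ and $m\ge4$.

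The only inhomogeneous del Pezzo surface with a non-trivial semisimple action is $\mathbb F_1$, the blow-up of $\CP^2$ at a point, with $\mf g_0=\mf{su}(2)$. It has a fixed point with weights $(2a,a)$, and $C=8a^2$. Then (\ref{fix}) becomes
\begin{equation}\label{F1}
m^3-3m^2+6m=72 ,
\end{equation}
whose only real root lies between 4 and 5.

For a Fano threefold put $\delta=c_1^3$, an even integer, and $\chi=c_3$. Since $c_1c_2=24$, the condition $\int_\ct U=0$ reads
\begin{equation}\label{three}
(72-3\chi-\delta)m^3=3(\delta-48)m^2+2\delta(m-12).
\end{equation}
For $\delta\le46$ and $m\geq3$ the right side is at most $-6m^2+92m-1104$, which is negative. So either $\delta\ge48$ or $3\chi+\delta>72$. The classification of Fano threefolds \cite{MM} leaves the following pairs, shown with the positive root of (\ref{three}) or an open interval containing it.
\[
\begin{array}{c|cccccc}
(\delta,\chi)&(64,4)&(54,4)&(62,6)&(56,6)&(54,6)&(48,6)\\
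m&4&\mbox{none}&(3,4)&(4,5)&6&\mbox{none}\\ \hline
(\delta,\chi)&(52,8)&(50,8)&(48,8)&(46,10)&(44,10)&\\
m&(4,5)&(5,6)&12&(5,6)&(8,9)&
\end{array}
\]
The inhomogeneous threefolds with integer $m$ are the blow-up of $\CP^3$ along a line, with $m=6$, and $\CP^1\times\mathbb F_1$, with $m=12$.

In the first case $\mf g_0$ lies in $\mf{su}(2)\oplus\mf{su}(2)$, which acts on $\mathbb C^4$ with weights $\pm a,\pm b$. There are fixed points with weights $(2a,a+b,a-b)$ and $(2b,b-a,2a)$. If $a$ vanishes on $\mf g_0$, the second gives (\ref{F1}) again. Otherwise the first requires $C=\frac{83}9a^2+5b^2$. But $C=8a^2$ when $b=0$ or $b=\pm a$, and $C=8a^2+8b^2$ for the full algebra.

In the second case choose $p$ and $\xi$ as in section \ref{upper}. Equations (\ref{zero}) and (\ref{roots}), which do not use the Hodge condition, give $s_3+3s_2=3c\le6s_2$. Chebyshev's sum inequality gives $s_3\ge ms_2/3=4s_2$. These are incompatible, and the claim follows.

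\end{document}
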